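\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3.3cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title[Complete asymmetry for generic adapted metrics]{Complete asymmetry of arbitrary MHD equilibria for generic adapted metrics}
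\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A magnetohydrodynamic (MHD) equilibrium on a compact Riemannian three-manifold remains an equilibrium for a large class of adapted metrics. Cardona, Duignan and Perrella showed that, if the pressure is non-constant but is constant on the boundary, then for a $C^0$-open and $C^\infty$-dense set of these metrics no non-zero Killing field preserves the equilibrium. We remove all assumptions on the equilibrium and exclude all symmetries of the metric. The adapted metrics with trivial isometry group form a $C^\infty$-dense set which is open even in the $L^1$ topology, and the exponent $1$ is optimal. Those without Killing fields, tangent to the boundary or not, form a $C^0$-open and $C^\infty$-dense set, which answers a question of the same authors. In a generic finite-dimensional family of adapted metrics, no member has a non-trivial local isometry.
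\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $M$ is a compact, connected, oriented smooth 3-manifold whose boundary may be empty. Given a metric $g$ with volume form $\mu_g$, a vector field $X$ and a function $p$ form an \emph{MHD equilibrium} on $(M,g)$ when
\begin{equation}\label{eq:MHD}
\curl X\times X=\nabla p,\qquad \Div X=0 .
\end{equation}
The same equations describe steady Euler flows. In terms of $\alpha=i_Xg$ and $\mu=\mu_g$ they read $i_Xd\alpha=dp$ and $L_X\mu=0$, so the metric enters only through $\alpha$ and $\mu$ (see \cite{PRT}). Thus, if $(X,p)$ is an equilibrium on $(M,g_0)$ and we put $\alpha=i_Xg_0$ and $\mu=\mu_{g_0}$, then $(X,p)$ is an equilibrium for every element of
\begin{equation}\label{eq:adapted}
\cA=\{g\text{ a smooth metric on }M:\ i_Xg=\alpha,\ \mu_g=\mu\}.
\end{equation}
These are the \emph{adapted metrics}.

Grad \cite{G} predicted that equilibria in Euclidean space with nested toroidal pressure surfaces must be symmetric, apart from isolated cases; see \cite{CDG} for a precise formulation. Counterexamples have recently been given by G\'omez-Serrano, Liehr and Taylor \cite{GLT} and by Landreman \cite{La}. There are now examples of every knot type \cite{EPP}, and one with trivial Euclidean symmetry group \cite{dLS}. These works fix the metric and construct special equilibria.

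Cardona, Duignan and Perrella \cite{CDP} studied the complementary problem, in which the equilibrium is given and the metric varies in $\cA$. Their main result \cite[Thm.~1.1]{CDP} assumes that $p$ is non-constant and that $p|_{\partial M}$ is constant. It provides a $C^0$-open and $C^\infty$-dense set of adapted metrics for which no Killing field $K\neq0$ satisfies $L_KX=0$ or $K(p)=0$. Metrics in that set may still have Killing fields \cite[Section~6]{CDP}, and discrete symmetries are not addressed. When $\partial M\neq\emptyset$ and $p$ is regular and locally constant along $\partial M$, they also exclude Killing fields tangent to $\partial M$ on a $C^2$-open and $C^\infty$-dense set \cite[Thm.~1.2]{CDP}. They ask whether the tangency condition can be dropped. Their arguments, including the extensions to Beltrami fields, take place on a regular level surface of a first integral.

In this work $(X,p)$ is an arbitrary equilibrium on $(M,g_0)$, and $\cA$ is given by \eqref{eq:adapted}. The pressure may be constant, $X$ may have zeros and need not have an invariant surface, and no boundary condition is imposed.

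To state the results, for $0<q<\infty$ we say that $g_k\to g$ in the \emph{$L^q$ topology} of $\cA$ if
\begin{equation}\label{eq:Lq}
\int_M\big(|g_k-g|^q+|g_k^{-1}-g^{-1}|^q\big)\,\mu\longrightarrow0,
\end{equation}
with norms taken with respect to $g_0$. This topology is metrisable and is coarser than the $C^0$ topology. The two terms in \eqref{eq:Lq} are equal wherever $X\neq0$ (Remark \ref{rmk:inverse}). So if the zero set of $X$ has measure zero, this is the ordinary $L^q$ topology on tensors.

\begin{theorem}\label{thm:isom}
For every MHD equilibrium, the set of $g\in\cA$ whose isometry group $\Isom(M,g)$ is trivial is $L^1$-open and $C^\infty$-dense in $\cA$.
\end{theorem}

The exponent is optimal. Example \ref{ex:below1} gives an equilibrium on the 3-torus, without zeros and with non-constant pressure, for which this set is not $L^q$-open for any $q<1$.

Theorem \ref{thm:isom} excludes reflections and all other discrete symmetries, as well as Killing fields tangent to $\partial M$. The remaining Killing fields do not generate isometries of $M$ and need a separate argument. The next theorem contains both theorems of \cite{CDP} quoted above and answers the question raised there.

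\begin{theorem}\label{thm:killing}
For every MHD equilibrium, the set of $g\in\cA$ which have no non-zero Killing field, with no condition imposed at $\partial M$, is $C^\infty$-dense in $\cA$ and is $L^q$-open for every $q>3$. In particular, it is $C^0$-open.
\end{theorem}

One might expect this set to be $L^1$-open as well. Example \ref{ex:dislocation} shows that in general it is not. The density assertions in both theorems follow from a result on local symmetries.

\begin{theorem}\label{thm:local}
Fix an MHD equilibrium and a manifold $P$ without boundary, possibly a point. In the space of smooth families $(g_t)_{t\in P}$ of adapted metrics, with the weak $C^\infty$ topology, there is a residual, hence dense, set of families with the following property. If $t\in P$, $U\subset M$ is open, and $\varphi:U\to M$ satisfies $\varphi^*g_t=g_t$, then $\varphi$ is the inclusion. In particular, no $g_t$ has a non-zero Killing field on any open set.
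\end{theorem}

For unconstrained metrics, generic triviality of the isometry group and its upper semicontinuity in the smooth topology go back to Ebin \cite{Eb}; see \cite{Ch} for a recent equivariant treatment. Generic absence of local isometries is due to Sunada \cite{Su}, and local Killing fields are treated by Beig, Chru\'sciel and Schoen \cite{BCS}. These density results do not apply to $\cA$, which has infinite codimension. As in \cite{BCS}, we use scalar curvature invariants. We show that perturbations within $\cA$ suffice to make them separate points.

The main work lies in the openness statements. The $C^0$-openness of the set in Theorem \ref{thm:isom} could be deduced from the Arzel\`a--Ascoli theorem and Newman's theorem on periodic maps \cite{N}; compare the semicontinuity results in \cite{Ha}. Under $L^1$ convergence, however, the distance functions need not converge. We use the fact that all adapted metrics share one volume form, and show that (1) isometries of $g_k$ subconverge in $W^{1,1}$ to isometries of $g$, and (2) a volume-preserving map whose iterates are all $W^{1,1}$-close to the identity fixes a set of positive measure.

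The paper is organised as follows. Section \ref{sec:background} collects standard facts on isometries. In Section \ref{sec:perturb} we construct the perturbations and prove Theorem \ref{thm:local}. In Section \ref{sec:limits} we study limits of isometries and prove Theorems \ref{thm:isom} and \ref{thm:killing}. Section \ref{sec:extensions} contains some extensions and the two examples, and Section \ref{sec:discussion} describes what remains open. An auxiliary lemma is proved in Appendix \ref{app}.

\section{Some background on isometries}\label{sec:background}

By a \emph{domain} we mean either $M$ itself or a compact connected 3-dimensional submanifold with boundary of $\Int M$. A smooth map $\varphi$ from a domain or an open subset of $M$ into $M$ is \emph{$g$-isometric} if $\varphi^*g=g$. We also write $\mu$ for the measure defined by the volume form, so a volume-preserving map may reverse orientation. We use three standard facts.

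\begin{enumerate}
\item[(F1)] An isometric map on a connected set is determined by its 1-jet at an interior point. Hence two such maps which agree on a set of positive measure are equal, because their 1-jets agree at a density point of that set.

\item[(F2)] If $K$ is a Killing field, then $(K,\nabla K)$ is parallel for a linear connection on $TM\oplus\operatorname{End}TM$ built from the Levi-Civita connection and its curvature \cite{Ko}. So the Killing fields on a connected open set form a finite-dimensional space, and each is determined by its germ at one point.

\item[(F3)] A homeomorphism between open subsets of $\Int M$ which locally preserves distances is smooth and isometric \cite{MS}. A continuous map $\varphi$ on a domain which is isometric in the interior is smooth up to the boundary. Indeed, $d\varphi$ is bounded, and the identity
\[
\partial_i\partial_j\varphi^a=\Gamma^l_{ij}\partial_l\varphi^a-(\Gamma^a_{bc}\circ\varphi)\,\partial_i\varphi^b\partial_j\varphi^c
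\]
bounds all higher derivatives inductively.
\end{enumerate}

The following lemma concerns a single metric and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:isolated}
Suppose that $(M,g)$ has no non-zero Killing field. Then there are a domain $\Omega\subset\Int M$ and $\theta>0$ such that the inclusion is the only $g$-isometric map $\psi:\Omega\to M$ with $d_g(\psi(x),x)\leq\theta$ for all $x\in\Omega$.
\end{lemma}

\begin{remark}\label{rmk:inverse}
At a point where $X\neq0$, take a $g_0$-orthonormal basis whose first vector is parallel to $X$. An adapted metric then has matrix $\operatorname{diag}(1,h)$, where $h$ is a symmetric $2\times2$ matrix with $\det h=1$. Inverting $h$ swaps its diagonal entries and changes the sign of the others. Hence $|g^{-1}-g'^{-1}|=|g-g'|$ at this point for all $g,g'\in\cA$.
\end{remark}

\section{Perturbation of adapted metrics by shears}\label{sec:perturb}

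\subsection{Construction of the perturbations}

Let $\fs$ be the space of smooth endomorphisms $S$ of $TM$ such that
\[
SX=0,\qquad \alpha\circ S=0,\qquad \tr S=0 .
\]
For $g\in\cA$ and $S\in\fs$, set $g^S=g(e^S\cdot,e^S\cdot)$. Then $g^S(X,v)=\alpha(e^Sv)=\alpha(v)$ and $\det e^S=1$, so $g^S\in\cA$. We call $S\in\fs$ a \emph{shear} if $S^2=0$.

Let $M^\circ$ be the set of $x\in\Int M$ such that either $X|_x\neq0$ or $X$ vanishes near $x$. This set is open and dense. For each $x\in M^\circ$ there is a shear which does not vanish at $x$. To see this, choose near $x$ a nowhere zero 1-form $\beta$ and a nowhere zero vector field $V$ with
\[
\beta(X)=\alpha(V)=\beta(V)=0 .
\]
If $X|_x\neq0$, choose $\beta$ first. It is independent of $\alpha$ because $\alpha(X)>0$, and we let $V$ span $\ker\alpha\cap\ker\beta$. If $X$ vanishes near $x$, so does $\alpha$, and only the last condition remains. In both cases $V\otimes\beta$, multiplied by a cut-off function, is the required shear.

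\begin{definition}
Let $\fm\subset\fs$ be a linear subspace. An ordered pair $(x,y)$ of distinct interior points is \emph{separated by $\fm$} if there is a shear $S_0$ with $S_0|_x\neq0$ such that, for each $f\in C^\infty(M)$, some element of $\fm$ equals $fS_0$ near $x$ and vanishes near $y$.
\end{definition}

Fix $P$ as in Theorem \ref{thm:local} and put $N=\dim P+7$. Writing $R_g$ for the scalar curvature and $\Delta_g=\Div\nabla$, define
\[
I_g=(R_g,\Delta_gR_g,\dots,\Delta_g^{N-1}R_g):M\to\RR^N .
\]
Every $g$-isometric map $\varphi$ satisfies $I_g\circ\varphi=I_g$.

A limit of adapted metrics is positive semi-definite with the prescribed determinant, so it is again a metric. The smooth families of adapted metrics over $P$ therefore form a closed subset of a Fr\'echet space. In particular, Baire's theorem applies to any closed set of families.

\begin{proposition}\label{prop:separate}
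Let $\fm\subset\fs$ be a linear subspace, and let $Z\subset\Int M\times\Int M$ be an open set of pairs separated by $\fm$. Let $\cF$ be a closed set of smooth families of adapted metrics over $P$ which is invariant under $(g_t)\mapsto(g_t^S)$ for all $S\in\fm$. Then a residual set of families in $\cF$ satisfy
\begin{equation}\label{eq:separate}
I_{g_t}(x)\neq I_{g_t}(y)\qquad\text{for all }(t,x,y)\in P\times Z .
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for $g\in\cA$ and $(x,y)\in Z$, the linear map
\begin{equation}\label{eq:linearised}
\fm\to\RR^N,\qquad S\mapsto\frac{d}{ds}\Big|_{s=0}\big(I_{g^{sS}}(x)-I_{g^{sS}}(y)\big)
\end{equation}
is onto. Let $S_0$ be as in the definition and put $H=g(S_0\cdot,\cdot)+g(\cdot,S_0\cdot)$. Then $\tr_gH=0$. Also $H|_x\neq0$, since a non-zero nilpotent endomorphism is not skew-adjoint. Choose a function $u$ with $u(x)=0$ whose gradient $\xi$ at $x$ satisfies $H(\xi,\xi)\neq0$. For $0\leq j<N$ let
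\[
f_j=\frac{u^{2j+2}}{(2j+2)!},
\]
and take an element of $\fm$ which equals $f_jS_0$ near $x$ and vanishes near $y$. The corresponding variation of the metric is $h=f_jH$ near $x$, and it is zero near $y$.

The variation of the scalar curvature is \cite[Thm.~1.174]{Be}
\[
\nabla^a\nabla^bh_{ab}-\Delta_g\tr_gh-\langle\operatorname{Ric}_g,h\rangle .
\]
Hence the variation of $\Delta_g^iR_g$ near $x$ is $H^{ab}\nabla_a\nabla_b\Delta_g^if_j$, up to terms containing at most $2i+1$ derivatives of $f_j$. At $x$ it vanishes for $i<j$, and it equals $|\xi|^{2j}H(\xi,\xi)\neq0$ for $i=j$. These $N$ variations form an invertible triangular matrix, so \eqref{eq:linearised} is onto.

Now let $C\subset P\times Z$ be compact. The families in $\cF$ which satisfy \eqref{eq:separate} on $C$ form an open set. Since countably many compact sets cover $P\times Z$, it suffices to show that this set is dense.

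Fix $(g_t)\in\cF$. By surjectivity of \eqref{eq:linearised} and compactness, there are $S_1,\dots,S_r\in\fm$, an open neighbourhood $O$ of $C$, and a ball $\Sigma\subset\RR^r$ about $0$ such that
\[
\Psi(t,x,y,s)=I_{g_t^{S(s)}}(x)-I_{g_t^{S(s)}}(y),\qquad S(s)=\sum_is_iS_i,
\]
is a submersion $O\times\Sigma\to\RR^N$. Its zero set is a manifold of dimension $\dim P+6+r-N=r-1$, whose projection to $\Sigma$ has measure zero. So there are arbitrarily small $s$ for which the family $(g_t^{S(s)})\in\cF$ satisfies \eqref{eq:separate} on $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Apply Proposition \ref{prop:separate} to the set of all families, with $\fm=\fs$ and
\[
Z=\{(x,y)\in M^\circ\times\Int M:\ x\neq y\}.
\]
Let $(g_t)$ satisfy \eqref{eq:separate} and let $\varphi:U\to M$ be $g_t$-isometric. As $d\varphi$ is invertible, $\varphi$ sends interior points to interior points. For $x\in U\cap M^\circ$ we have $I_{g_t}(\varphi(x))=I_{g_t}(x)$, and hence $\varphi(x)=x$. Since $M^\circ$ is dense, $\varphi$ is the inclusion. Applying this to the local flow of a Killing field near interior points shows that the field vanishes. \qed

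\section{On limits of isometries}\label{sec:limits}

In this section $g_k,g\in\cA$ and $g_k\to g$ in $L^q$ for some $q\geq1$. Lengths, distances and Sobolev norms refer to $g$ unless indicated otherwise. Let $\Lambda_k\geq1$ be the smallest function such that $\Lambda_k^{-1}g\leq g_k\leq\Lambda_kg$. Since $\Lambda_k-1\leq C(|g_k-g|+|g_k^{-1}-g^{-1}|)$, we have
\begin{equation}\label{eq:Lambda}
\Lambda_k\to1\quad\text{in }L^q(M).
\end{equation}
Using Nash's theorem, we fix an isometric embedding $\iota$ of $(M,g)$ in a Euclidean space. Convergence of maps $\varphi_k$ into $M$ in a Sobolev space means convergence of $\iota\circ\varphi_k$.

\subsection{Compactness}

The next lemma is a version of Reshetnyak's rigidity theorem; see \cite{KMS} for that theorem on Riemannian manifolds. Preservation of volume allows a direct proof which includes $q=1$. The comparison of balls in Step 2 is an idea from the Lipschitz volume rigidity argument of Burago and Ivanov \cite{BI}.

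\begin{lemma}\label{lem:compact}
Let $\Omega$ be a domain and let $\varphi_k:\Omega\to M$ be injective and $g_k$-isometric. Then a subsequence converges in $W^{1,1}(\Omega)$ to a $g$-isometric map $\varphi:\Omega\to M$. If $q>3$, the convergence is also uniform. If $\Omega=M$, then $\varphi\in\Isom(M,g)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a limit which does not increase lengths.} Each $\varphi_k$ is injective and volume-preserving, so
\begin{equation}\label{eq:push}
\int_\Omega(f\circ\varphi_k)\,\mu\leq\int_Mf\,\mu\qquad\text{for all }f\geq0 .
\end{equation}
By \eqref{eq:Lambda} and \eqref{eq:push}, the functions $L_k=\frac12(\Lambda_k+\Lambda_k\circ\varphi_k)$ tend to $1$ in $L^q(\Omega)$. For $v\in T_x\Omega$,
\[
|d\varphi_kv|_g\leq\Lambda_k(\varphi_k(x))^{1/2}\,|d\varphi_kv|_{g_k}=\Lambda_k(\varphi_k(x))^{1/2}\,|v|_{g_k}\leq L_k(x)|v|_g .
\]
Put $F_k=\iota\circ\varphi_k$ and $A_k=dF_k/L_k$. Then $A_k$ has operator norm at most $1$, and $dF_k-A_k\to0$ in $L^1$. The maps $F_k$ are bounded in $W^{1,q}(\Omega)$. After passing to a subsequence, $F_k\to F$ in $L^1$ and almost everywhere, and $A_k$ converges weakly in $L^2$, necessarily to $dF$. If $q>3$, then $F_k\to F$ uniformly by Morrey's embedding.

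The operator norm of $dF$ is at most $1$ almost everywhere. Thus $F=\iota\circ\varphi$ for a Lipschitz map $\varphi:\Omega\to M$ which does not increase the lengths of curves. Passing to the limit in \eqref{eq:push} for continuous $f$, we obtain
\begin{equation}\label{eq:volume}
\mu(\varphi^{-1}(E))\leq\mu(E)\qquad\text{for every open }E\subset M .
\end{equation}

\emph{Step 2: the limit is isometric.} Let $x\in\Int\Omega$. For small $r$, the map $\varphi$ sends $B(x,r)$ into $B(\varphi(x),r)$. A small ball about a boundary point has asymptotically half the Euclidean volume, so \eqref{eq:volume} gives $\varphi(x)\in\Int M$. We claim that
\begin{equation}\label{eq:ratio}
\frac{d(\varphi(x'),\varphi(x''))}{d(x',x'')}\longrightarrow1\qquad\text{as }x',x''\to x,\ x'\neq x''.
\end{equation}
The ratio is at most $1$ near $x$. If the claim fails, there are $\eta\in(0,1)$ and $x_j',x_j''\to x$ with
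\[
d(x_j',x_j'')=2r_j>0,\qquad d(\varphi(x_j'),\varphi(x_j''))\leq2(1-\eta)r_j .
\]
The open balls of radius $r_j$ about $x_j'$ and $x_j''$ are disjoint. They are mapped into the union $E_j$ of the balls of radius $r_j$ about $\varphi(x'_j)$ and $\varphi(x''_j)$. The latter two balls both contain the ball of radius $\eta r_j$ about the midpoint of their centres. Applying \eqref{eq:volume} to $E_j$ and dividing by $\frac43\pi r_j^3$ gives $2\leq2-\eta^3$ in the limit. This contradiction proves \eqref{eq:ratio}.

By \eqref{eq:ratio}, the restriction of $\varphi$ to $\Int\Omega$ is locally injective and preserves lengths. By invariance of domain it is a local homeomorphism, so it locally preserves distances. By (F3), $\varphi$ is smooth and $g$-isometric on $\Omega$.

\emph{Step 3: strong convergence.} In the Hilbert--Schmidt norm, $|A_k|^2\leq3=|dF|^2$. The weak $L^2$ convergence of $A_k$ to $dF$ is therefore strong, and so $dF_k\to dF$ in $L^1$.

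Finally, suppose that $\Omega=M$. By \eqref{eq:volume}, every open set containing the compact set $\varphi(M)$ has full measure, so $\varphi$ is onto. A 1-Lipschitz map of a compact metric space onto itself preserves distances \cite[Thm.~1.6.15]{BBI}. Hence $\varphi$ is bijective and belongs to $\Isom(M,g)$.
\end{proof}

\subsection{Absence of small subgroups}

Lemma \ref{lem:compact} leaves open the possibility that $g_k$ has non-trivial isometries which tend to the identity. To rule this out we need a substitute for Newman's theorem \cite{N}. We combine the classical device of averaging over a group with Lipschitz truncation.

The latter is used in the following form. If $f$ is a smooth vector-valued function on a closed Euclidean ball $B$, then
\[
|f(x)-f(y)|\leq C|x-y|\big(\mathcal M|df|(x)+\mathcal M|df|(y)\big),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator and $|df|$ is extended by zero (see \cite{H}). Since $\mathcal M$ is of weak type $(1,1)$, for each $c>0$ the function $f$ is $c$-Lipschitz outside a set of measure at most $C\|df\|_{L^1(B)}/c$.

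\begin{lemma}\label{lem:newman}
Let $B\subset\Int M$ be a closed coordinate ball. There is $\varepsilon>0$ with the following property. Let $\varphi_j:B\to M$, $j\geq0$, be smooth maps such that
\begin{enumerate}
\item $\varphi_0$ is the inclusion, and $\varphi_1$ is injective and volume-preserving;
\item $\varphi_j(\varphi_1(x))=\varphi_{j+1}(x)$ whenever $x$ and $\varphi_1(x)$ lie in $B$;
\item $\|\iota\circ\varphi_j-\iota\|_{W^{1,1}(B)}\leq\varepsilon$ for all $j$.
\end{enumerate}
Then the fixed point set of $\varphi_1$ has measure at least $\mu(B)/2$.
\end{lemma}

\begin{proof}
Identify $B$ with a Euclidean ball, and choose $c>0$ such that $|\iota(x)-\iota(y)|\geq2c|x-y|$ on $B$. Below, $C$ depends only on $B$, $g$ and $\iota$. For $m\geq1$ put
\[
F_m=\frac1m\sum_{j=0}^{m-1}\iota\circ\varphi_j .
\]
Then $\|d(F_m-\iota)\|_{L^1(B)}\leq\varepsilon$. So there is a set $E_m\subset B$ with $\mu(E_m)\leq C\varepsilon$ outside which $F_m-\iota$ is $c$-Lipschitz. Consequently,
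\begin{equation}\label{eq:injective}
|F_m(x)-F_m(y)|\geq c|x-y|\qquad\text{for }x,y\in B\setminus E_m .
\end{equation}

Let $B'\subset B$ be the concentric ball with $\mu(B')=\frac34\mu(B)$. The sets $\iota(B')$ and $\iota(M\setminus B)$ are a positive distance apart. By Chebyshev's inequality, the points $x\in B'$ with $\varphi_1(x)\notin B$ form a set of measure at most $C\varepsilon$. By (1), we also have $\mu(\varphi_1^{-1}(E_m))\leq C\varepsilon$. Hence
\[
G_m=\{x\in B'\setminus E_m:\ \varphi_1(x)\in B\setminus E_m\}
\]
has measure at least $\frac34\mu(B)-3C\varepsilon$. We choose $\varepsilon$ so that this is at least $\frac12\mu(B)$.

For $x\in G_m$, inequality \eqref{eq:injective} and condition (2) give
\[
c|\varphi_1(x)-x|\leq|F_m(\varphi_1(x))-F_m(x)|=\frac{|\iota(\varphi_m(x))-\iota(x)|}{m}\leq\frac{\operatorname{diam}\iota(M)}{m}.
\]
So every point which lies in infinitely many $G_m$ is fixed by $\varphi_1$. These points form a set of measure at least $\frac12\mu(B)$.
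\end{proof}

The two lemmas give the following semicontinuity statement.

\begin{proposition}\label{prop:semicontinuity}
Suppose that $g_k\to g$ in $L^1$ and that $\Gamma=\Isom(M,g)$ is finite. Then, for large $k$, the group $\Gamma_k=\Isom(M,g_k)$ is isomorphic to a subgroup of $\Gamma$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact},
\[
\delta_k=\sup_{\varphi\in\Gamma_k}\ \min_{\gamma\in\Gamma}\|\iota\circ\varphi-\iota\circ\gamma\|_{W^{1,1}(M)}\longrightarrow0 .
\]
Let $\pi_k(\varphi)\in\Gamma$ attain the minimum. The distance $D(\varphi,\psi)=\int_Md(\varphi(x),\psi(x))\,\mu$ is invariant under right composition with volume-preserving diffeomorphisms, and under left composition with elements of $\Gamma$. For $\varphi,\psi\in\Gamma_k$, the triangle inequality through $\varphi\psi$ and $\pi_k(\varphi)\psi$ gives
\begin{align*}
D\big(\pi_k(\varphi\psi),\pi_k(\varphi)\pi_k(\psi)\big)&\leq D(\pi_k(\varphi\psi),\varphi\psi)+D(\varphi,\pi_k(\varphi))+D(\psi,\pi_k(\psi))\\
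&\leq C\delta_k .
\end{align*}
Since $\Gamma$ is finite, $\pi_k$ is a homomorphism for large $k$. If $\varphi$ lies in its kernel, then all powers of $\varphi$ are within $\delta_k$ of the identity in $W^{1,1}$. For large $k$, Lemma \ref{lem:newman} applies to $\varphi_j=\varphi^j|_B$ on a fixed ball $B$. So $\varphi$ fixes a set of positive measure, and it is the identity by (F1).
\end{proof}

\subsection{Proof of Theorems \ref{thm:isom} and \ref{thm:killing}}

In both theorems, density follows from Theorem \ref{thm:local} with $P$ a point. Openness in Theorem \ref{thm:isom} is the case of Proposition \ref{prop:semicontinuity} in which $\Gamma$ is trivial. It remains to prove openness in Theorem \ref{thm:killing}.

Let $q>3$ and let $g$ have no non-zero Killing field. Suppose, for a contradiction, that $g_k\to g$ in $L^q$ and that each $g_k$ has a Killing field $K_k\neq0$. Take $\Omega$ and $\theta$ from Lemma \ref{lem:isolated}. Decrease $\theta$ so that the closed $\theta$-neighbourhood of $\Omega$ lies in $\Int M$.

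Let $\Phi^k_t$ be the local flow of $K_k$ on $\Int M$. Let $T_k\in(0,\infty]$ be the supremum of all $T$ such that, for $0\leq t\leq T$, the map $\Phi_t^k$ is defined on $\Omega$ and moves each point of $\Omega$ by less than $\theta$. Up to time $T_k$, the orbits starting in $\Omega$ remain in a compact subset of $\Int M$. So if $T_k<\infty$, then $\Phi^k_{T_k}$ is defined on $\Omega$ and
\begin{equation}\label{eq:exit}
\max_{x\in\Omega}d(\Phi^k_{T_k}(x),x)=\theta .
\end{equation}

Choose any finite times $t_k\in[0,T_k]$. The maps $\Phi^k_{t_k}|_\Omega$ are injective and $g_k$-isometric. By Lemma \ref{lem:compact}, every subsequence has a further subsequence which converges uniformly and in $W^{1,1}$ to a $g$-isometric map. The limit moves points by at most $\theta$, so it is the inclusion by Lemma \ref{lem:isolated}. Hence the whole sequence $\Phi^k_{t_k}|_\Omega$ converges to the inclusion, uniformly and in $W^{1,1}$.

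In view of \eqref{eq:exit}, this forces $T_k=\infty$ for large $k$. Since the times $t_k$ were arbitrary, it also gives
\[
\sup_{t\geq0}\|\iota\circ\Phi_t^k-\iota\|_{W^{1,1}(\Omega)}\longrightarrow0 .
\]
Fix a closed coordinate ball $B\subset\Omega$. For large $k$ and every $t>0$, Lemma \ref{lem:newman} applies to $\varphi_j=\Phi^k_{jt}|_B$. Together with (F1), it shows that $\Phi_t^k|_\Omega$ is the inclusion. Thus $K_k$ vanishes on $\Omega$, and hence on $M$ by (F2). This is a contradiction. \qed

\section{Extensions and examples}\label{sec:extensions}

Equilibria in stellarator design usually have a finite symmetry group, generated by field periods and by a symmetry which reverses $X$. Any such group can be retained while all other symmetries are destroyed. The perturbation can also be localised: if $G$ below is trivial, then $W$ may be an arbitrarily small ball.

\begin{corollary}\label{cor:finite}
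Let $g\in\cA$, and let $G\subset\Isom(M,g)$ be a finite group such that $\gamma_*X=\pm X$ for all $\gamma\in G$. Let $W\neq\emptyset$ be a $G$-invariant open set. Then $g$ is a $C^\infty$ limit of adapted metrics which equal $g$ outside $W$, have isometry group exactly $G$, and have no non-zero Killing field.
\end{corollary}

\begin{proof}
Take $P$ to be a point, and let $\cF$ consist of the $G$-invariant adapted metrics which equal $g$ outside $W$. Since $\gamma^*\alpha=\pm\alpha$, the group $G$ acts on $\fs$. Let $\fm$ be the space of invariant elements supported in $W$. The points of $W\cap M^\circ$ with trivial stabiliser form an open set $W'$, which is non-empty by (F1).

Every pair $(x,y)$ with $x\in W'$ and $y\in\Int M\setminus Gx$ is separated by $\fm$: cut off $fS_0$ to a small neighbourhood of $x$ and sum over $G$. By Proposition \ref{prop:separate}, for a dense set of $g'\in\cF$, every $g'$-isometric map defined near a point $x\in W'$ sends $x$ into $Gx$. An isometry of $g'$ therefore agrees with some $\gamma\in G$ on a set of positive measure, so it equals $\gamma$. The local flow of a Killing field keeps each $x\in W'$ in a finite set. So the field vanishes on $W'$, and hence on $M$.
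\end{proof}

The obstructions used in \cite{CDP} are read from the metric induced on a pressure surface. In fact, symmetry can be broken without changing any of these induced metrics.

\begin{corollary}\label{cor:surfaces}
Suppose that $p$ is non-constant and let $g\in\cA$. Then $g$ is a $C^\infty$ limit of adapted metrics which induce the same metric as $g$ on every regular level set of $p$, have trivial isometry group, and have no non-zero Killing field.
\end{corollary}

\begin{proof}
Define $Y$ by $i_Y\mu=\alpha\wedge dp$; up to a factor, this is the companion field of \cite{CDP}. Then $\alpha(Y)=dp(Y)=dp(X)=0$, so $S_0=Y\otimes dp$ is a shear. On $W=\{x\in\Int M:dp|_x\neq0\}$ we have $X\neq0$ by \eqref{eq:MHD}, and so $S_0$ has no zeros there.

Apply Proposition \ref{prop:separate} with $P$ a point, $\fm=C^\infty(M)S_0$, and $Z$ the set of pairs of distinct points in $W\times\Int M$. For $\cF$ take the adapted metrics which agree with $g$ on $\ker dp$. This set is invariant because $e^{fS_0}$ is the identity on $\ker dp$. For a dense set of metrics in $\cF$, all isometries fix $W$ pointwise and all Killing fields vanish on $W$. Now use (F1) and (F2).
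\end{proof}

The version of Theorem \ref{thm:local} with parameters determines the topology of the set of asymmetric metrics.

\begin{corollary}
Let $\cU\subset\cA$ be the set of metrics with trivial isometry group and no non-zero Killing field. In the $C^\infty$ topology, $\cU$ is path-connected and all its homotopy groups vanish.
\end{corollary}

\begin{proof}
The map $S\mapsto g_0^S$ identifies the Fr\'echet space of $g_0$-symmetric elements of $\fs$ with $\cA$. Its inverse is $g\mapsto\frac12\log(g_0^{-1}g)$. By Theorems \ref{thm:isom} and \ref{thm:killing}, $\cU$ is open. Using a partition of unity, we can therefore deform any continuous map $\mathbb S^n\to\cU$ within $\cU$ to a smooth family. Extend this family smoothly over $\RR^{n+1}$ with values in $\cA$. By Theorem \ref{thm:local}, the extension can be approximated by a family with values in $\cU$. If the approximation is close enough, the linear homotopy between the two restrictions to $\mathbb S^n$ stays in $\cU$.
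\end{proof}

\medskip
\paragraph{\textbf{Optimality of the exponent in Theorem \ref{thm:isom}.}}
For $q<1$, two incompatible reflections can be joined across thin layers at a small cost in $L^q$.

\begin{example}\label{ex:below1}
Let $M=(\RR/2\pi\mathbb Z)^3$ with the flat metric $g_0$. Take
\[
X=b(x)\partial_z,\qquad p=-\tfrac12b(x)^2,
\]
where $b>0$ is non-constant. The reflections $\sigma_i(x,y,z)=(x,i-y,z)$, $i=0,1$, preserve $g_0$ and $X$. Choose open balls $W_0$ and $W_1$, with closures in $\{0<x<\pi\}$ and $\{\pi<x<2\pi\}$ respectively, such that the four balls $W_i$, $\sigma_i(W_i)$ have disjoint closures.

Apply Proposition \ref{prop:separate} to perturbations of $g_0$ in $W_0\cup W_1$. It gives an adapted metric $g'=g_0+h_0+h_1$, with $h_i=0$ outside $W_i$, such that $I_{g'}$ is injective on $W_0\cup W_1$. Put
\[
g=g_0+h_0+\sigma_0^*h_0+h_1+\sigma_1^*h_1\in\cA .
\]

We claim that $\Isom(M,g)$ is trivial. Let $\varphi$ be an isometry other than the identity. The map $I_g$ vanishes outside the four balls, and it has at most one zero in $W_0\cup W_1$. By injectivity of $I_{g'}$, every other point $w\in W_i$ satisfies $\varphi(w)\in\{w,\sigma_i(w)\}$. The fixed points of $\varphi$ have measure zero by (F1), so $\varphi=\sigma_i$ on $W_i$. Now $\sigma_0$ is $g$-isometric on a connected neighbourhood of $\{0\leq x\leq\pi\}$, and $\sigma_1$ is $g$-isometric on a connected neighbourhood of $\{\pi\leq x\leq2\pi\}$. By (F1), $\sigma_0=\varphi=\sigma_1$ on $\{x=\pi\}$, which is false. This proves the claim.

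For small $\delta>0$, let $c_\delta(x)$ be a smooth periodic function which equals $0$ on $[\delta,\pi-\delta]$ and $1$ on $[\pi+\delta,2\pi-\delta]$, with $|c_\delta'|\leq C/\delta$. On the two remaining layers, where $g=g_0$, replace $g$ by
\[
g_\delta=m\,dx^2+m^{-1}\big(dy-\tfrac12c_\delta'\,dx\big)^2+dz^2,\qquad m=\big(1+\tfrac14(c_\delta')^2\big)^{1/2}.
\]
The resulting metric $g_\delta$ is smooth and adapted. The involution
\[
(x,y,z)\mapsto(x,c_\delta(x)-y,z)
\]
changes the sign of $dy-\frac12c_\delta'dx$. So it preserves $g_\delta$, and it also preserves $X$ and $p$. The layers have volume $O(\delta)$, and $|g_\delta|\leq C/\delta$ on them. Hence
\[
\int_M|g_\delta-g|^q\,\mu\leq C\delta^{1-q}.
\]
By Remark \ref{rmk:inverse}, $g_\delta\to g$ in $L^q$ for every $q<1$.
\end{example}

\medskip
\paragraph{\textbf{Failure of $L^1$-openness in Theorem \ref{thm:killing}.}}
The next construction is modelled on the description of a twist boundary in a crystal by an array of screw dislocations.

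\begin{example}\label{ex:dislocation}
Let $M\subset\RR^3$ be the closed ball of radius $10$ about the origin. Let $v(y)$ be smooth, with $v=0$ for $y\leq\frac14$ and $v=1$ for $y\geq\frac34$. Let $a(y,z)$ be smooth, with $a=0$ for $-1\leq y\leq2$ and $a=\frac12y^2z$ for $|y|\geq3$. The metric
\[
g=(dx+a\,dz)^2+dy^2+(dz+xv'(y)\,dy)^2
\]
has volume form $dx\wedge dy\wedge dz$ and is Euclidean for $1<y<2$. So $X=b(y)\partial_x$ and $p=-\frac12b^2$ form an equilibrium for any $b$ supported in $(1,2)$. We show that $g$ has no non-zero Killing field, although it is an $L^1$ limit of adapted metrics which have one.

\smallskip
\emph{The limit metric.} For $|y|>3$, the projection to the Euclidean $(y,z)$-plane is a Riemannian submersion with geodesic fibres, and $R_g=-\frac12(yz)^2$ (see \cite[9.37]{Be}). A Killing field $K$ therefore annihilates $yz$ and $|\nabla(yz)|^2=y^2+z^2$ there. These functions are independent on a dense set, so $K$ is parallel to the Killing field $\partial_x$. It follows that $K$ is a constant multiple of $\partial_x$ on each of $\{y<-3\}$ and $\{y>3\}$.

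Now $\partial_x-v\partial_z$ is Killing on $\{y<2\}$, and $\partial_x$ is Killing on $\{y>1\}$. By (F2), $K$ is a constant multiple of each of these fields on the respective set. On $\{1<y<2\}$ the two fields are independent, so $K=0$.

\smallskip
\emph{Concentrating $d(xv'dy)$ in small discs.} Let $k$ be large and put $r=e^{-k}$. Divide the strip $0\leq y\leq1$ of the $(x,y)$-plane into squares of side $1/k$. All estimates below refer to the $O(k^2)$ squares which meet the projection of $M$. In coordinates $(\xi,\eta)$ centred at the centre of each square, put
\[
w_k=\frac12\Big(\frac1{4k^2\max(\xi^2,\eta^2)}-1\Big)(\xi\,d\eta-\eta\,d\xi).
\]
This form vanishes on the boundary of the square, and $|w_k|\leq Ck^{-2}/|(\xi,\eta)|$. In the sense of distributions, $dw_k=(k^{-2}\delta_0-1)\,d\xi\wedge d\eta$, where $\delta_0$ is the Dirac mass.

Let $c_k(y)$ be the step function which equals, on each row of squares, the value of $v'$ at the middle of the row, and which vanishes outside the strip. The exterior derivative of $c_k(y)(x\,dy+w_k)$ is then a sum of point masses of size $O(k^{-2})$ at the centres. Let $A_k$ be the mollification of this form at scale $r$. Then $dA_k=\rho_k\,dx\wedge dy$, where $\rho_k$ is supported in the discs of radius $r$ about the centres and $|\rho_k|\leq Ck^{-2}r^{-2}$.

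The mollification of $c_kw_k$ is bounded by $Ck^{-2}/(|(\xi,\eta)|+r)$. Its squared $L^2$ norm is therefore $O(k^{-2}\log(1/r))=O(1/k)$. Thus
\begin{equation}\label{eq:Ak}
A_k\to xv'(y)\,dy\quad\text{in }L^2(M).
\end{equation}

\smallskip
\emph{Modification over the discs.} Let $D$ be the disc of radius $2r$ about a centre $(x_0,y_0)$. On $D$ put $\beta(x,y)=\int_{x_0}^x\rho_k(s,y)\,ds$. The form $A_k-\beta\,dy$ is closed on $D$, so it equals $du$ with $u(x_0,y_0)=0$. We have $|\beta|+|du|\leq Ck^{-2}/r$, and hence $|u|\leq1$ for large $k$.

Choose $f\in C_c^\infty(D)$ which equals $23$ on the concentric disc of radius $r$, with $|df|\leq C/r$. Choose a smooth $\chi:\RR\to[0,1]$ which equals $1$ on $(-\infty,11]$ and $0$ on $[12,\infty)$. On $M\cap\{0\leq y\leq1\}$ define
\[
\omega_k=\begin{cases}d\zeta+\chi(\zeta)\beta\,dy,\quad\text{where }\zeta=z+u+f,&\text{over each disc }D,\\ dz+A_k&\text{elsewhere.}\end{cases}
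\]
Since $|z|\leq10$, we have $\chi(\zeta)=1$ near $\partial D$, so $\omega_k$ is smooth. For the same reason, $\chi(\zeta)=0$ over the support of $\rho_k$. Hence $d\omega_k=\chi'(\zeta)\beta\,d\zeta\wedge dy$ over the discs, and $d\omega_k=0$ elsewhere.

Define $K_k$ by $dx(K_k)=1$ and $dy(K_k)=\omega_k(K_k)=0$. Over the discs $d\zeta(K_k)=0$, so $L_{K_k}\omega_k=i_{K_k}d\omega_k=0$ everywhere. Consequently $K_k$ is a Killing field of
\[
g_k=m(y)(dx^2+dy^2)+m(y)^{-2}\omega_k^2
\]
for any smooth $m>0$. We take $1\leq m\leq r^{-1/3}$, with $m=r^{-1/3}$ within distance $2r$ of the middle of each row, and $m=1$ at distance at least $3r$ from all of these lines.

Near $y=0$ and $y=1$ we have $g_k=g$ and $K_k=\partial_x$. We extend $g_k$ by $g$ and $K_k$ by $\partial_x$ to the rest of $M$, where $g$ is independent of $x$. Then $K_k$ is a non-zero Killing field of $(M,g_k)$. The metric $g_k$ has the same volume form as $g$ and equals $g$ on the support of $X$, so it is adapted.

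\smallskip
\emph{Convergence.} Outside the set $\Sigma_k=\{m\neq1\}$, convergence of $g_k$ and $g_k^{-1}$ in $L^1$ follows from \eqref{eq:Ak}. The set $\Sigma_k$ has volume $O(kr)$, and on it
\[
|g_k|+|g_k^{-1}|\leq C\big(m^2+m^{-1}|\omega_k-dz|^2\big).
\]
The region over the discs has volume $O(k^2r^2)$, and there $m=r^{-1/3}$ and $|\omega_k-dz|\leq C/r$. Therefore
\[
\int_{\Sigma_k}\big(|g_k|+|g_k^{-1}|\big)\mu\leq Ckr^{1/3}+Ck^2r^{1/3}+C\int_{\Sigma_k}|A_k|^2\mu .
\]
The right-hand side tends to zero, by \eqref{eq:Ak} and because $r=e^{-k}$. Hence $g_k\to g$ in $L^1$.
\end{example}

\section{Discussion}\label{sec:discussion}

The dynamics of an equilibrium never force a symmetry on its adapted metrics. The only property of $X$ used in the density argument is that shears exist on a dense set, and this holds for every vector field. The openness arguments use only the common volume form.

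For isometries of $M$, the range $q\geq1$ in which asymmetry is $L^q$-open is sharp. For Killing fields with no boundary condition, we have proved openness for $q>3$ and disproved it for $q=1$. We do not know the answer for $1<q\leq3$. Moreover, the field $X$ in Example \ref{ex:dislocation} vanishes on an open set, so $L^1$-openness in Theorem \ref{thm:killing} remains possible for nowhere-vanishing equilibria.

Finally, our perturbations change the curvature and so give no new equilibria in Euclidean space. In particular, they do not address the question in \cite[Section~7]{CDP} of whether an axisymmetric equilibrium can lose its symmetry under a flat adapted perturbation.

\appendix

\section{On isometric maps near the inclusion}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:isolated}]
Exhaust $\Int M$ by domains $\Omega_1\subset\Omega_2\subset\cdots$, obtained by removing collars of $\partial M$. By (F2), the spaces of Killing fields on $\Int\Omega_j$ are finite-dimensional and the restriction maps between them are injective. These maps are therefore isomorphisms for large $j$. If none of the spaces were zero, we would obtain a Killing field $K\neq0$ on $\Int M$. The connection in (F2) is smooth up to $\partial M$, so parallel transport of $(K,\nabla K)$ along the lines of a collar would extend $K$ smoothly to $M$. This contradicts the hypothesis. So we may fix $\Omega=\Omega_j$ such that $\Int\Omega$ has no non-zero Killing field.

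Suppose that no $\theta$ has the required property. Then there are isometric maps $\psi_n:\Omega\to M$, different from the inclusion, which converge to it uniformly. Let $\iota$ be an isometric embedding of $(M,g)$ in a Euclidean space, and put
\[
u_n=\iota\circ\psi_n-\iota,\qquad e_n(x)=|u_n(x)|+|du_n(x)| .
\]
For $x\in\Int\Omega$ and large $n$ we have
\[
\psi_n\circ\exp_x=\exp_{\psi_n(x)}\circ\,d\psi_n|_x
\]
on a ball whose radius is independent of $n$ and locally uniform in $x$. Any limit point $A$ of $d\psi_n|_x$ satisfies $\exp_x=\exp_x\circ A$ near $0$, so $e_n(x)\to0$. The same identity expresses $\psi_n$ near $x$ as a smooth function of its 1-jet at $x$. Hence, for each $s$, the $C^s$ norm of $u_n$ on a fixed ball about $x$ is at most $C_se_n(x)$.

Fix $x_0\in\Int\Omega$, and note that $e_n(x_0)>0$ by (F1). Using finite chains of balls, we see that $u_n/e_n(x_0)$ is bounded in every $C^s$ norm on compact subsets of $\Int\Omega$. A subsequence converges smoothly on compact sets to a map $w$ with non-zero 1-jet at $x_0$. As a limit of rescaled secants, $w$ is tangent to $\iota(M)$. So $w=d\iota(K)$ for a vector field $K\neq0$ on $\Int\Omega$.

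Since $\psi_n$ is isometric,
\[
\langle du_n,d\iota\rangle+\langle d\iota,du_n\rangle+\langle du_n,du_n\rangle=0 .
\]
Dividing by $e_n(x_0)$ and passing to the limit gives $\langle dw,d\iota\rangle+\langle d\iota,dw\rangle=0$, that is, $L_Kg=0$. This contradicts the choice of $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} R.~Beig, P.~T.~Chru\'sciel and R.~Schoen. KIDs are non-generic. \emph{Ann. Henri Poincar\'e}, 6:155--194, 2005.

\bibitem{Be} A.~L.~Besse. \emph{Einstein Manifolds}. Springer, 1987.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov. \emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{BI} D.~Burago and S.~Ivanov. Boundary rigidity and filling volume minimality of metrics close to a flat one. \emph{Ann. of Math.}, 171:1183--1211, 2010.

\bibitem{CDP} R.~Cardona, N.~Duignan and D.~Perrella. Asymmetry of MHD equilibria for generic adapted metrics. arXiv:2312.14368.

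\bibitem{Ch} A.~Chirvasitu. Controlled Riemannian rigidity. arXiv:2611.10854.

\bibitem{CDG} P.~Constantin, T.~D.~Drivas and D.~Ginsberg. Flexibility and rigidity in steady fluid motion. \emph{Comm. Math. Phys.}, 385:521--563, 2021.

\bibitem{dLS} K.~de Lacy and N.~Sato. An analytic toroidal MHD equilibrium with trivial Euclidean symmetry group. arXiv:2611.16688.

\bibitem{Eb} D.~G.~Ebin. The manifold of Riemannian metrics. \emph{Proc. Sympos. Pure Math.}, 15:11--40, 1970.

\bibitem{EPP} A.~Enciso, J.~Pe\~nafiel-Tom\'as and D.~Peralta-Salas. Counterexamples to Grad's conjecture of any knot type. arXiv:2611.21574.

\bibitem{GLT} J.~G\'omez-Serrano, L.~Liehr and M.~A.~Taylor. Counterexamples to Grad's conjecture. arXiv:2609.24739.

\bibitem{G} H.~Grad. Toroidal containment of a plasma. \emph{Phys. Fluids}, 10:137--154, 1967.

\bibitem{H} P.~Haj\l asz. Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.}, 5:403--415, 1996.

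\bibitem{Ha} J.~Harvey. Convergence of isometries, with semicontinuity of symmetry of Alexandrov spaces. \emph{Proc. Amer. Math. Soc.}, 144:3507--3515, 2016.

\bibitem{Ko} B.~Kostant. Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold. \emph{Trans. Amer. Math. Soc.}, 80:528--542, 1955.

\bibitem{KMS} R.~Kupferman, C.~Maor and A.~Shachar. Reshetnyak rigidity for Riemannian manifolds. \emph{Arch. Ration. Mech. Anal.}, 231:367--408, 2019.

\bibitem{La} M.~Landreman. Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces. arXiv:2609.26742.

\bibitem{MS} S.~B.~Myers and N.~E.~Steenrod. The group of isometries of a Riemannian manifold. \emph{Ann. of Math.}, 40:400--416, 1939.

\bibitem{N} M.~H.~A.~Newman. A theorem on periodic transformations of spaces. \emph{Quart. J. Math.}, 2:1--8, 1931.

\bibitem{PRT} D.~Peralta-Salas, A.~Rechtman and F.~Torres de Lizaur. A characterization of 3D steady Euler flows using commuting zero-flux homologies. \emph{Ergodic Theory Dynam. Systems}, 41:2166--2181, 2021.

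\bibitem{Su} T.~Sunada. Riemannian coverings and isospectral manifolds. \emph{Ann. of Math.}, 121:169--186, 1985.

\end{thebibliography}

\end{document}
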